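# A short proof of the Cheridito–Stadje convergence theorems for backward stochastic difference equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheridito and Stadje proved that backward stochastic difference equations with subquadratic drivers converge to the corresponding BSDE for suitably chosen terminal conditions. For convex drivers they proved this for all uniformly bounded convergent terminal conditions. We obtain both theorems from one elementary energy estimate, based on the polynomial $u^2(\Lambda+y^2)$. The proof uses no comparison principle, change of measure, duality, BMO theory or convergence of filtrations, and it does not assume the Lipschitz case. It also shows that convexity, bounded increments and Lipschitz dependence of the driver on the path are unnecessary.

## 1. Setting and result

### The equations

Let $W$ be a $d$-dimensional Brownian motion on $[0,T]$, with augmented filtration $(\mathcal F_t)$. For each $N$ take a deterministic grid $0=t_0<\dots<t_n=T$, with mesh tending to zero. Dependence on $N$ is often suppressed.

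Let $W^N$ be a process on the same probability space that starts at $0$, is constant on each $[t_{i-1},t_i)$, and has independent centred increments $w_i=W^N_{t_i}-W^N_{t_{i-1}}$. We assume

**(W)** $E[w_iw_i^\top]=h_iI$ with $h_i>0$, and $E\sup_t|W^N_t-W_t|^2\to0$.

Then $A^N_t:=\sum_{t_i\le t}h_i=E|W^N_t|^2/d$ tends to $t$ uniformly. In particular $\max_i h_i\to0$.

Write $E_i$ for conditional expectation given $\mathcal F^N_i=\sigma(w_1,\dots,w_i)$. A sequence $(v_i)$ is *predictable* if each $v_i$ is $\mathcal F^N_{i-1}$-measurable. Put
$$\int_0^t v\,dW^N=\sum_{t_i\le t}v_i\cdot w_i,\qquad \int_0^t v\,dA^N=\sum_{t_i\le t}h_iv_i .$$

The BSDE is
$$Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)\,ds-\int_t^TZ_s\,dW_s, \tag{1}$$
where $\xi$ is $\mathcal F_T$-measurable and $f$ is real-valued, predictable, and continuous in $(y,z)$.

The discrete driver is $f^N(t,y,z)=f_i(y,z)$ for $t\in(t_{i-1},t_i]$, where $(f_i(y,z))_i$ is predictable. For an $\mathcal F^N_n$-measurable $\xi^N$, the difference equation is
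$$Y^N_i=Y^N_{i-1}-h_if_i(Y^N_{i-1},Z^N_i)+Z^N_i\cdot w_i+m_i,\qquad Y^N_n=\xi^N. \tag{2}$$
Here $Y^N$ is adapted, $Z^N$ is predictable, and $m_i\in L^2(\mathcal F^N_i)$ satisfies $E_{i-1}m_i=0$ and $E_{i-1}[m_iw_i]=0$. Set $Y^N_t=Y^N_i$ on $[t_i,t_{i+1})$ and $M^N_t=\sum_{t_i\le t}m_i$.

In the following conditions the constants do not depend on $N,i,\omega$.

**(F1)** $|f_i(0,0)|\le K$ and $|f_i(y,z)-f_i(y',z)|\le K|y-y'|$.

**(F2)** For all $R,\varepsilon>0$ there is $L$ such that, for $|y|\le R$,
$$|f_i(y,z)-f_i(y,z')|\le(L+\varepsilon|z|+\varepsilon|z'|)\,|z-z'|.$$

**(F3)** For each $(y,z)$, $\sup_{0<t\le T}|f^N(t,y,z)-f(t,y,z)|\to0$ in probability.

Conditions (F1) and (F2) imply the growth bound

**(G)** For each $\varepsilon>0$ there is $L_\varepsilon>0$ with $|f_i(y,z)|\le K(1+|y|)+L_\varepsilon|z|+\varepsilon|z|^2$.

The driver $f$ inherits (F1), (F2) and (G). To see this, take a subsequence along which (F3) holds almost surely for all rational $(y,z)$, and use continuity.

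> **Theorem.** Assume (W) and (F1)–(F3). Let $|\xi^N|\le C$ and $\xi^N\to\xi$ in $L^2$. Then (2) has a unique solution for large $N$, (1) has a unique solution with bounded $Y$, and
> $$\sup_t\Big(|Y^N_t-Y_t|+\Big|\int_0^tZ^N dW^N-\int_0^tZ\,dW\Big|+|M^N_t|\Big)\to0\quad\text{in }L^2, \tag{3}$$
> $$\sup_t\Big(\Big|\int_0^tZ^N dA^N-\int_0^tZ\,ds\Big|^2+\Big|\int_0^t|Z^N|^2dA^N-\int_0^t|Z|^2ds\Big|\Big)\to0\quad\text{in }L^1. \tag{4}$$

### Previous results

For Lipschitz drivers, convergence is due to Briand, Delyon and Mémin [3, 4]. They use Picard iteration and weak convergence of filtrations. Papapantoleon, Possamaï and Saplaouras [10] extend that method to general martingales.

For non-Lipschitz drivers and general terminal conditions, the best results I know are those of Cheridito and Stadje [6]. They fix $q\in[1,2)$ and assume:

- $|f_i(y,z)|\le K(1+|y|+|z|^q)$, and $f_i$ is $K$-Lipschitz in $y$;
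- for bounded $y$, the local Lipschitz constant in $z$ is at most $b(1+(|z|\vee|z'|)^{q/2})$;
- (F3) holds in $L^2$;
- $f_i$ is uniformly Lipschitz in the path of $W^N$.

The first three conditions imply (F1)–(F3). Their two main theorems are as follows.

**[6, Theorem 5.9].** Suppose $\max_i\|w_i\|_\infty/h_i^{q/4}\to0$. For every bounded $\xi$ there *exist* $\xi^N$, bounded by $\|\xi\|_\infty$, for which (3) and (4) hold. If $\xi=\varphi(W_{r_1},\dots,W_{r_k})$ with $\varphi$ bounded and uniformly continuous, then the choice $\xi^N=\varphi(W^N_{r_1},\dots,W^N_{r_k})$ gives $\sup_t|Y^N_t-Y_t|\to0$ in $L^2$.

**[6, Theorem 6.2].** Suppose $\sup_{N,i}\|w_i\|_\infty/\sqrt{h_i}<\infty$ and the drivers are *convex* in $z$. Then $\sup_t|Y^N_t-Y_t|\to0$ in $L^2$ for all uniformly bounded $\xi^N$ converging to $\xi$ in $L^2$.

Their proof passes through a discrete comparison principle, a sup-norm stability estimate, and a bound on $Z^N$ for Lipschitz terminal functionals. It then invokes the theorem of [4], together with comparison and monotone stability for quadratic BSDEs. Theorem 6.2 also needs a dual representation and an entropy estimate. I know of no later simplification.

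Chassagneux and Richou [5] obtain rates in a different setting: Markovian quadratic equations with Lipschitz terminal functions. They truncate the driver and the increments, and use linearization and BMO estimates.

### What is new

The Theorem contains both results above, as shown at the end of §4. It needs no convexity, no Lipschitz condition in the path, and no bound on the increments. For example, it covers untruncated Gaussian increments. It also adds convergence of $Z^N$ and $M^N$ to Theorem 6.2. In (F2), "all $\varepsilon$" cannot be weakened to "some $\varepsilon$", because $Y^N_0$ can diverge for the driver $z^2$ [6, Example 4.1].

The main contribution is the proof. We bound $Y^N$ by a one-step computation. We copy the continuous solution onto the random walk by approximating its two integrands by step processes. A single energy estimate then shows that $Y^N$ is close to this copy.

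Beyond textbook stochastic calculus, we use one result, and only to know that the limiting equation has a solution:

**Existence (Kobylanski [9]).** If $\xi$ is bounded and $f$ is predictable, continuous in $(y,z)$, and satisfies $|f|\le c(1+|y|+|z|^2)$, then (1) has a solution with $Y$ bounded and continuous.

Two ideas are borrowed. Comparing two solutions through a convex function of the pair that vanishes on the diagonal comes from the theory of martingales on manifolds; see Émery [7, (4.59)], Kendall [8] and Blache [2]. Our polynomial is modelled on Émery's function. Bounding the error of a candidate solution by its residual is the principle of the a posteriori estimates of Bender and Steiner [1].

**A convention.** Condition (W) requires the coordinates of $w_i$ to be uncorrelated. In [6] this is explicit for Theorem 6.2 and tacit elsewhere, being used in their formula (3.2) for $Z^N$. It cannot simply be omitted. Take $d=2$, let the two coordinates of $w_1$ be equal, and set $f_i=z^1-z^2$ and $\xi^N=0$. For every $\lambda$, the choice $Z^N_1=(\lambda,-\lambda)$, $Y^N_0=2\lambda h_1$, with everything else zero, solves (2).

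## 2. Two discrete estimates

In this section we write $Y_i,Z_i$ for $Y^N_i,Z^N_i$. Suppose $Y_i$ is bounded. Taking conditional expectations shows that step $i$ of (2) is equivalent to
$$h_iZ_i=E_{i-1}[Y_iw_i],\qquad Y_{i-1}=E_{i-1}Y_i+h_if_i(Y_{i-1},Z_i), \tag{5}$$
together with $m_i=Y_i-E_{i-1}Y_i-Z_i\cdot w_i$.

If $Kh_i<1$, then by (F1) the second equation in (5) is a fixed-point equation for a contraction of $\mathbb R$. Its unique solution is bounded, and is measurable as a limit of iterates. So (2) has a unique solution for large $N$.

**Lemma 1 (uniform bound).** *Assume only (W), (G) and $|\xi^N|\le C$. For large $N$, every solution of (2) satisfies $|Y^N_t|\le(C+1)e^{K(T-t)}$. The threshold for $N$ depends only on the walks, on $C$, and on the constants in (G).*

*Proof.* Let $B=(C+1)e^{KT}$, and let $L$ be the constant in (G) for $\varepsilon=1/(4B)$. Put
$$\delta=\frac1{2L},\qquad \ell_i=E\big[|w_i|;\,|w_i|>\delta\big].$$
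Since $W$ is continuous, $J:=\max_i|w_i|\le2\sup_t|W^N_t-W_t|$, which tends to $0$ in $L^2$. Splitting according to the first increment larger than $\delta$ and using independence gives $EJ\ge P(J\le\delta)\sum_i\ell_i$. Hence $\sum_i\ell_i\to0$.

Suppose $|Y_i|\le b$ for a constant $b\le B$. Let $\sigma\in\{-1,1\}$ be the sign of $E_{i-1}Y_i$, and put
$$\eta=b-\sigma Y_i\in[0,2B],\qquad \theta=E_{i-1}\eta=b-|E_{i-1}Y_i|.$$
Then $h_iZ_i=-\sigma E_{i-1}[\eta w_i]$. Bessel's inequality and splitting at $|w_i|=\delta$ give, respectively,
$$h_i|Z_i|^2\le E_{i-1}\eta^2\le2B\theta,\qquad h_i|Z_i|\le\delta\theta+2B\ell_i .$$
By (5) and (G),
$$|Y_{i-1}|\le(b-\theta)+Kh_i(1+|Y_{i-1}|)+\Big(\frac\theta2+2BL\ell_i\Big)+\frac\theta2 .$$
The terms in $\theta$ cancel. So if we define
$$b_n=C,\qquad 1+b_{i-1}=\frac{1+b_i+2BL\ell_i}{1-Kh_i},$$
then $|Y_i|\le b_i\le B$ implies $|Y_{i-1}|\le b_{i-1}$. Finally, uniformly in $i$,
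$$1+b_i\le\Big(1+C+2BL\sum_j\ell_j\Big)\prod_{j>i}(1-Kh_j)^{-1}=(1+C)e^{K(T-t_i)}+o(1).$$
For large $N$ we therefore have $b_i\le(1+C)e^{K(T-t_{i+1})}\le B$ for all $i<n$. Backward induction completes the proof. ∎

The next lemma is the core of the argument. The usual energy estimate for an error $u$ leaves a term of size $\varepsilon u^2|Z|^2$ uncontrolled. Multiplying $u^2$ by $\Lambda+Y^2$ produces a positive term $u^2|Z|^2$ that absorbs it.

**Lemma 2 (stability).** *Assume (W), (F1), (F2), and suppose the solution of (2) satisfies $|Y_i|\le B$ for all $i$. Let $X_0$ be a constant and*
$$X_i=X_{i-1}-h_ia_i+\zeta_i\cdot w_i,$$
*where $a,\zeta$ are bounded and predictable. Put*
$$U_i=Y_i-X_i,\qquad g_i=f_i(X_{i-1},\zeta_i)\,1_{\{|X_{i-1}|\le B+1\}}.$$
*Then for $N\ge N_0$,*
$$\max_iEU_i^2+E\sum_i\big(h_i|Z_i-\zeta_i|^2+m_i^2\big)\le\Gamma\,E\Big[U_n^2+\sum_ih_i|U_{i-1}|\,|a_i-g_i|\Big]. \tag{6}$$
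*The constants $\Gamma,N_0$ do not depend on $N,X_0,a,\zeta$.*

*Proof.* Let
$$\Lambda=8B^2+1,\qquad c=2(\Lambda+B^2),\qquad V(u,y)=u^2(\Lambda+y^2).$$
Expanding gives the identity
$$\begin{aligned}V(u+\alpha,y+\beta)-V(u,y)={}&2u(\Lambda+y^2)\alpha+2u^2y\beta\\&+\big(\Lambda+(y+\beta)^2\big)\alpha^2+u^2\beta^2+2(2y+\beta)\,\alpha\,u\beta .\end{aligned}$$
If $|y|,|y+\beta|\le B$, the last term has absolute value at most $4B|\alpha||u\beta|\le8B^2\alpha^2+\frac12u^2\beta^2$. The second line is then at least $\alpha^2+\frac12u^2\beta^2$.

Fix $i$ and write
$$u=U_{i-1},\quad y=Y_{i-1},\quad z=Z_i,\quad D=Z_i-\zeta_i,\quad F=f_i(y,z).$$
The increments of $U$ and $Y$ are
$$\alpha=-h_i(F-a_i)+D\cdot w_i+m_i,\qquad \beta=-h_iF+z\cdot w_i+m_i .$$
In each sum the three terms are conditionally orthogonal. With $V_i=V(U_i,Y_i)$, we obtain
$$E_{i-1}V_i-V_{i-1}\ge h_i|D|^2+E_{i-1}m_i^2+\tfrac12h_iu^2|z|^2-ch_i\big(|u||F-a_i|+u^2|F|\big). \tag{7}$$

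We claim that for every $\varepsilon>0$,
$$|u||F-g_i|+u^2|F|\le(2B+3)\varepsilon|D|^2+2\varepsilon u^2|z|^2+C_\varepsilon u^2. \tag{8}$$
Here $C_\varepsilon$ denotes constants depending only on $\varepsilon$, $B$ and the constants in (F1), (F2). By (G), $|F|\le C_\varepsilon+\varepsilon|z|^2$. There are two cases.

- If $|X_{i-1}|>B+1$, then $g_i=0$ and $|u|\ge1$. The left side of (8) is at most $2u^2|F|$, which suffices.
- Otherwise $|u|\le2B+1$. By (F1), (F2) with $R=B$, and $|\zeta_i|\le|z|+|D|$,
$$\begin{aligned}|u||F-g_i|&\le Ku^2+L|u||D|+2\varepsilon|u||z||D|+\varepsilon|u||D|^2\\&\le\Big(K+\frac{L^2}{4\varepsilon}\Big)u^2+\varepsilon u^2|z|^2+(2B+3)\varepsilon|D|^2 .\end{aligned}$$
Adding $u^2|F|$ gives (8).

Choose $\varepsilon$ so that $c(2B+3)\varepsilon=\frac12$. Then also $2c\varepsilon\le\frac12$. Insert (8) in (7), use $u^2\le V_{i-1}$, and take expectations. With $\gamma=cC_\varepsilon$ and $\rho_i=h_iE[|U_{i-1}||a_i-g_i|]$, this gives
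$$(1-\gamma h_i)EV_{i-1}+E\big[\tfrac12h_i|Z_i-\zeta_i|^2+m_i^2\big]\le EV_i+c\rho_i. \tag{9}$$
For large $N$ all $\gamma h_i<1$, and iterating (9) yields
$$\max_iEV_i\le\Big(EV_n+c\sum_j\rho_j\Big)\prod_j(1-\gamma h_j)^{-1}.$$
The product tends to $e^{\gamma T}$, and $U_i^2\le V_i\le cU_i^2$. This bounds the first term in (6). Summing (9) over $i$ bounds the second. ∎

## 3. Two approximation facts

Put $s_i=A^N_{t_i}$. To a sequence $(v_i)_{1\le i\le n}$ associate the step process $\bar v$ that equals $v_i$ on $(s_{i-1},s_i]$ and vanishes after $s_n$. Extend continuous-time integrands, and $f$, by zero after $T$. We take $N$ so large that $s_n\le T+1$, and let $\mu=ds\otimes P$ on $[0,T+1]\times\Omega$. Time integrals without limits are over $[0,T+1]$.

For $s\in(s_{i-1},s_i]$, both $t_{i-1}-s$ and $t_i-s$ tend to zero, uniformly in $s$. Also $\int_0^tv\,dA^N=\int_0^{A^N_t}\bar v\,ds$. So for sequences $v^N$ and a process $v$,
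$$\sup_t\Big|\int_0^tv^N dA^N-\int_0^tv\,ds\Big|\le\int|\bar v^N-v|\,ds+\sup_t\Big|\int_t^{A^N_t}v\,ds\Big|. \tag{10}$$
If $p\in\{1,2\}$ and $\int|v|\,ds\in L^p$, the last term tends to $0$ in $L^p$ by dominated convergence.

**Lemma 3 (copying integrands).** *Let $a,Z$ be $(\mathcal F_t)$-predictable, with values in $\mathbb R$ and $\mathbb R^d$, and suppose $\int|a|\,ds\in L^2$ and $Z\in L^2(\mu)$. There are predictable sequences $a^N,\zeta^N$, bounded for each $N$, such that $\bar\zeta^N\to Z$ in $L^2(\mu)$ and*
$$\int|\bar a^N-a|\,ds+\sup_t\Big|\int_0^t\zeta^N dW^N-\int_0^tZ\,dW\Big|\to0\quad\text{in }L^2.$$

*Proof.* Consider $H=\varphi(W)1_{(r,r']}$, where $\varphi$ is a bounded continuous function of the values of the path at finitely many times $\le r$. Put $H^N_i=\varphi(W^N)1_{\{r<t_i\le r'\}}$. This sequence is predictable, because the path of $W^N$ before time $t_i$ is $\mathcal F^N_{i-1}$-measurable. We have
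$$\bar H^N=\varphi(W^N)1_{(A^N_r,A^N_{r'}]},$$
and, for $\mathbb R^d$-valued $\varphi$,
$$\int_0^tH^N dW^N=\varphi(W^N)\cdot(W^N_{r'\wedge t}-W^N_{r\wedge t}).$$
By (W) and bounded convergence, the lemma holds when $a$ and $Z$ are finite sums of such processes.

These sums are dense among the predictable processes in $L^2(\mu)$. By first truncating $a$, we see that they also approximate $a$ in the norm $\|\int|\cdot|\,ds\|_{L^2}$. Doob's inequality for the Brownian integral and a diagonal choice give the general case. ∎

**Lemma 4 (passing to the limit in the driver).** *Let $Y,Z$ be processes with $|Y|\le B$ and $Z\in L^2(\mu)$. Suppose $\bar x^N\to Y$ in $\mu$-measure and $\bar z^N\to Z$ in $L^2(\mu)$. Put $g^N_i=f_i(x^N_i,z^N_i)1_{\{|x^N_i|\le B+1\}}$. Then $\bar g^N\to f(\cdot,Y,Z)$ in $L^1(\mu)$.*

*Proof.* Fix $(y,z)$. Let $e_N$ be the supremum in (F3), and let $\bar f^N(\cdot,y,z)$ be the step process of $(f_i(y,z))_i$. Fix an index $N'$ and a time $s\in(0,T)$ that lies on none of the grids. Then $f^{N'}(\cdot,y,z)$ is constant near $s$, while $\bar f^N(s,y,z)=f^N(t_i,y,z)$ for a grid point $t_i\to s$. Hence, for large $N$,
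$$|\bar f^N(s,y,z)-f(s,y,z)|\le e_N+2e_{N'}.$$
Letting $N\to\infty$ and then $N'\to\infty$ shows that $\bar f^N(\cdot,y,z)\to f(\cdot,y,z)$ in $\mu$-measure.

On each bounded set of $(y,z)$, all the drivers share a deterministic Lipschitz constant. Using a finite net, the supremum of $|\bar f^N-f|$ over such a set therefore tends to zero in measure. The arguments $(\bar x^N,\bar z^N)$ converge in measure, and the indicator tends to $1$ in measure. Thus $\bar g^N\to f(\cdot,Y,Z)$ in measure.

By (G), $|\bar g^N|\le\text{const}\cdot(1+|\bar z^N|^2)$. This bound is uniformly integrable, so the convergence holds in $L^1(\mu)$. ∎

## 4. Proof of the Theorem

Let $(Y,Z)$ be any solution of (1) with bounded $Y$; one exists by [9]. By Lemma 1 there is a constant $B$ that bounds $|Y|$ and, for large $N$, all $|Y^N|$. Put $a=f(\cdot,Y,Z)$.

**Step 1: copy the solution.** By (G), $2|Ya|\le c'+\frac12|Z|^2$ for some constant $c'$. Itô's formula for $Y^2$ gives
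$$\tfrac12\int_0^t|Z|^2ds\le B^2+c'T-2\int_0^tYZ\,dW .$$
Localizing and taking expectations shows that $Z\in L^2(\mu)$. The right side is then in $L^2$. Hence $\int|Z|^2ds\in L^2$, and by (G) also $\int|a|\,ds\in L^2$.

Take $a^N,\zeta^N$ from Lemma 3. Since $Y_0$ is a constant, Lemma 2 applies to
$$X^N_t=Y_0-\int_0^ta^N dA^N+\int_0^t\zeta^N dW^N .$$
By Lemma 3 and (10), $\sup_t|X^N_t-Y_t|\to0$ in $L^2$.

**Step 2: the copy almost solves (2).** Put $x^N_i=X^N_{t_{i-1}}$. Since $Y$ is continuous, $\bar x^N\to Y$ in measure. Lemma 4 shows that the sequence $g^N$ of Lemma 2 satisfies $\bar g^N\to a$ in $L^1(\mu)$.

Let $S_N=\sup_t|X^N_t|$. Splitting according to whether $|x^N_i|\le B+1$, we bound the expectation on the right of (6) by
$$E|\xi^N-X^N_T|^2+(2B+1)\|\bar a^N-\bar g^N\|_{L^1(\mu)}+E\Big[(B+S_N)\int|\bar a^N|\,ds\,;\ S_N>B+1\Big].$$
The first two terms tend to zero. In the third, both factors converge in $L^2$, so their product is uniformly integrable. Moreover $P(S_N>B+1)\to0$. So the third term tends to zero too, and Lemma 2 gives
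$$\max_iE|Y^N_i-X^N_{t_i}|^2+\|\bar Z^N-\bar\zeta^N\|^2_{L^2(\mu)}+E|M^N_T|^2\to0. \tag{11}$$

**Step 3: conclusion.** By (11), $\bar Z^N\to Z$ in $L^2(\mu)$, and hence $|\bar Z^N|^2\to|Z|^2$ in $L^1(\mu)$. Applying (10) to $Z^N$ and to $|Z^N|^2$ proves (4).

By (11) and Doob's inequality, the suprema of $|M^N|$ and $|\int(Z^N-\zeta^N)\,dW^N|$ tend to zero in $L^2$. With Lemma 3, this handles the two martingale terms in (3).

Also by (11), $Y^N_0\to Y_0$, and the step process of $(Y^N_{i-1})_i$ tends to $Y$ in measure. Lemma 4 and (10) now give
$$\sup_t\Big|\sum_{t_i\le t}h_if_i(Y^N_{i-1},Z^N_i)-\int_0^ta\,ds\Big|\to0\quad\text{in }L^1.$$
Summing (2) from time $0$, we get $\sup_t|Y^N_t-Y_t|\to0$ in $L^1$. This supremum is at most $2B$, so it also tends to zero in $L^2$. This proves (3).

The bounded solution $(Y,Z)$ was arbitrary, and (3) determines it. Hence it is unique. ∎

**The theorems of Cheridito and Stadje.** Theorem 6.2 of [6] is a special case. So is the second assertion of Theorem 5.9, even for $\varphi$ merely bounded and continuous.

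For the first assertion of Theorem 5.9, take $\xi^N=E[\xi\mid\mathcal F^N_n]$, which is bounded by $\|\xi\|_\infty$. If $\varphi$ is a bounded continuous function of finitely many values of the path, then
$$\|\xi-\xi^N\|_2\le\|\xi-\varphi(W^N)\|_2\to\|\xi-\varphi(W)\|_2 .$$
The right side can be made arbitrarily small. So $\xi^N\to\xi$ in $L^2$, and the Theorem applies.

## 5. Complement: the comparison principle

The proof above does not use the comparison principle [6, Theorem 4.2]. For completeness we show that Lemma 1 shortens its proof as well. The final one-step inequality is the argument of [6, Lemma 4.3].

**Proposition.** *Fix $C,K,L$ and $q\in[1,2)$, and put $B=(C+1)e^{KT}$. Assume (W) and $\max_i\|w_i\|_\infty/h_i^{q/4}\to0$. For all large $N$ the following holds.*

*Let $\xi^1\ge\xi^2$ be terminal conditions bounded by $C$. Let $f^1\ge f^2$ be drivers with $|f^j_i(y,z)|\le K(1+|y|+|z|^q)$ and, for $|y|,|y'|\le B$,*
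$$|f^j_i(y,z)-f^j_i(y',z)|\le L(1+|z|^q)|y-y'|,$$
$$|f^j_i(y,z)-f^j_i(y,z')|\le L\big(1+(|z|\vee|z'|)^{q/2}\big)|z-z'|.$$
*Then both equations (2) have unique solutions, $|Y^j_t|\le(C+1)e^{K(T-t)}$, and $Y^1\ge Y^2$.*

*Proof.* Replace $y$ in each driver by its projection onto $[-B,B]$. Condition (G) holds before and after this change, so by Lemma 1 the set of solutions is unchanged.

If $|Y^j_i|\le B$, then $|Z^j_i|\le Bh_i^{-1/2}$. For $z$ in this range and large $N$, the maps $h_if^j_i(\cdot,z)$ are $\frac12$-Lipschitz, because $q<2$. So (5) and the induction in Lemma 1 give existence, uniqueness and the bound.

Let $U=Y^1-Y^2$ and suppose $U_i\ge0$. Then $h_i|Z^1_i-Z^2_i|\le\|w_i\|_\infty E_{i-1}U_i$, and (5) gives
$$U_{i-1}+\tfrac12|U_{i-1}|\ge\Big[1-L\big(1+B^{q/2}h_i^{-q/4}\big)\|w_i\|_\infty\Big]E_{i-1}U_i .$$
For large $N$ the bracket is nonnegative for all $i$. Hence $U_{i-1}\ge0$. ∎
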